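\documentclass[reprint,amsmath,amssymb,aps,pre,onecolumn]{revtex4-2}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\begin{document}

\title{Branching Thermal Avalanches in a Quenched Landscape:\\
Exact Counting Statistics and the Creep Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal avalanches of random first-order transition theory have so far been counted for unbranched strings with annealed disorder. We treat clusters that branch and whose disorder is quenched. In the Arrhenius limit of the Metropolis dynamics under a stress ramp, the avalanches form a Markov branching process, which gives their full counting statistics exactly. For strings, the numbers of avalanches of different sizes are independent Poisson variables. Branching clusters have a static instability at which their mean size is still finite. Under a ramp of duration $t_w$ they run away only when the drive exceeds this threshold by an amount of order $(T\ln R_0t_w)^{-2}$, where $R_0$ is the attempt rate. We prove matching upper and lower bounds for Gaussian disorder and every branching number. The barrier to yielding thus diverges with creep exponent $1/2$, with no logarithmic correction.
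\end{abstract}
\maketitle

\section{Introduction}

A shelf that carries its load for a day may fail after a year. The strength of a disordered solid depends on how long we ask it to hold, because thermal motion eventually finds rearrangements that the load alone cannot start. Most of these soon stop. The material remembers where they stopped, since the obstacles that arrested one event are still there when the next begins. Eventually one rearrangement does not stop, and the solid yields.

In the random first-order transition (RFOT) theory, rearranging regions near an instability are strings or ramified clusters \cite{SSW}. Their free energy fluctuates from site to site \cite{SW} and is lowered by stress \cite{WW}. Cao and Wolynes \cite{CW} used this picture to obtain distributions of the magnitudes and counts of thermal avalanches under a ramp. Their calculation treats a single string and redraws the disorder at every step. They note that avalanches can branch, and they point to the annealing as a limitation. Thermal avalanches and their runaway have also been studied by scaling arguments and simulation in elastoplastic and interface models \cite{Tahaei,RF,Russo}.

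Several limits of the quenched problem are understood. A string at fixed load performs Sinai diffusion, and rests in a valley whose depth exceeds $T\ln t$ \cite{Sinai}. Under a ramp, its jumps are given by records when no barrier can be crossed \cite{LDW}, and by a convex minorant, with Poisson statistics, when all can \cite{PUB}. Athermal growth on a tree is a percolation problem \cite{ORT}. The ground state on a tree obeys a recursion of the kind met in minimum-weight subtree problems \cite{AB} and in parking \cite{GP}. For integer-valued parking, the transition on the binary tree is discontinuous \cite{ACCH}, and the static exponents are known and universal \cite{Chen,CC}. These static results do not determine the barriers. Barriers of rearrangements on trees have been analyzed for diluted $p$-spin glasses, where they diverge logarithmically \cite{MS}.

Here we allow quenched disorder, branching and a finite activation barrier together. We first reduce the low-temperature dynamics to a geometric rule and derive the joint law of all avalanche sizes and counts. We then locate the static instability and prove our main result, the creep law, Eq.~\eqref{creep}.

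\section{The Quenched Free Energy of Branching Clusters}

The sites available to an initiated rearrangement form a rooted tree in which every site has $b$ children. The string of Ref.~\cite{CW} is the case $b=1$. Let $\mathbb T_v$ consist of a site $v$ and its descendants. A \emph{cluster at $v$} is a finite connected subset of $\mathbb T_v$ containing $v$, or the empty set. When $v$ is omitted we mean the root. The perimeter $\partial B$ of a cluster $B$ is the set of sites that can be added to it. If $B$ has $n$ sites, $\partial B$ has $p_n=1+(b-1)n$ sites. The mismatch energy is therefore linear in the size and can be absorbed into a slope $\phi$:
\begin{equation}
F(B)=\sum_{v\in B}\xi_v,\qquad \xi_v=\phi+\tilde f_v .
\end{equation}
The $\tilde f_v$ are independent centered Gaussians of width $\delta f$, drawn once. Stress lowers $\phi$. We set $k_B=\delta f=1$, and $\Prob$ and $\E$ refer to the disorder.

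A \emph{path at $v$} is a finite sequence of clusters at $v$ that starts from the empty set and changes by one site at a time. Given a barrier $\Gamma\in(0,\infty]$, we call $v$ \emph{loose} if some path at $v$ reaches $F<0$ without exceeding $F=\Gamma$. Otherwise $v$ is \emph{pinned}, which has probability $q$. Lowering $\phi$ or raising $\Gamma$ keeps loose sites loose. The \emph{arrested cluster} $A_v(\phi,\Gamma)$, which may be infinite, consists of the $u\in\mathbb T_v$ for which every site from $v$ to $u$ inclusive is loose. A cluster is \emph{full} if all its sites are loose when everything outside it is deleted. We need four facts.

\emph{(a) Deleting the subtrees of pinned sites does not change the status of any remaining site.} Deletion cannot create paths, so pinned sites stay pinned. Suppose that a path shows $v$ to be loose, and that its descendant $u$ is pinned. Split each state into its parts inside and outside $\mathbb T_u$, and stop when one part first has negative energy. Until then both energies are nonnegative, so both are at most $\Gamma$. The part that turns negative cannot be the inner one, since $u$ is pinned. The outer parts thus show that $v$ is loose without $\mathbb T_u$. A path meets finitely many subtrees, so they can be deleted in turn. The argument also applies in a tree that has already been cut down.

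\emph{(b) $A$ is the union of all full clusters, and finite unions of full clusters are full.} If $v$ is loose, take a smallest cluster at $v$ within which it is loose. By (a) this cluster is full. For $u\in A$, the union of these clusters over $u$ and its ancestors is a full cluster containing $u$. The other assertions hold because restoring sites destroys no paths.

\emph{(c) A full cluster $B$ can be reached from any proper subcluster $B'$ without exceeding $F(B')+\Gamma$, and $F(B)<F(B')$.} Choose a site of $\partial B'$ in $B$ and follow the path within $B$ that shows it to be loose. This enlarges $B'$ and lowers its energy. Repeat.

\emph{(d) For $\Gamma<\infty$, the paths at a pinned site that stay at $F\le\Gamma$ almost surely visit finitely many states.} Reveal, one at a time, the perimeter sites of the states found so far. Each has a fixed positive probability of having $\xi<-\Gamma$, which would make the starting site loose. The search therefore ends.

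At given $\phi$ and finite $\Gamma$, almost surely no nonempty cluster has energy exactly $0$ or $\Gamma$. With (d), this shows that the status of any given site is almost surely unchanged by a small enough change of $\phi$ and $\Gamma$.

By (a), for every cluster $B$,
\begin{equation}
\{A=B\}=\{B\text{ is full}\}\cap\{\text{all sites of }\partial B\text{ are pinned}\}. \label{factor}
\end{equation}
The conditions on the right involve disjoint sets of sites. Hence, given $A=B$ and the disorder in $B$, the perimeter subtrees are independent, and each is conditioned only on being pinned. Moreover,
\begin{equation}
\Prob(|A|=n)=W_n\,q^{\,p_n},\qquad W_n=\sum_{|B|=n}\Prob(B\text{ is full}), \label{size}
\end{equation}
where $W_n$ is a finite sum of $n$-dimensional Gaussian integrals.

\section{Avalanche Dynamics under a Stress Ramp}

\subsection{The Arrhenius limit}

A perimeter site $v$ is added at rate $R_0\min(1,e^{-\beta\xi_v})$, and a site with no occupied children is removed at rate $R_0\min(1,e^{\beta\xi_v})$. These are the Metropolis rates of Ref.~\cite{CW} with the facilitation cutoff set to zero, as in the examples there. The cluster starts empty. At time $st_w$, with $0\le s\le1$, the slope is $\phi(s)$, a continuous nonincreasing function. We take the limit
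\begin{equation}
T\to0,\qquad T\ln(R_0t_w)\to\Gamma\in(0,\infty), \label{limit}
\end{equation}
and write $A(s)=A(\phi(s),\Gamma)$. \emph{For each $s>0$, in almost every landscape, the probability that a site $v$ is occupied at time $st_w$ tends to $1$ if $v\in A(s)$ and to $0$ otherwise.}

To prove this, we use the fact that the dynamics preserves inclusion when two copies are run with common clocks. A larger initial cluster, a smaller slope and a larger set of available sites all give a larger cluster.

If $v\notin A(s)$, then $v$ or one of its ancestors is a pinned site $u$. Up to time $st_w$, the process in $\mathbb T_u$ is dominated by the one with fixed slope $\phi(s)$ in which the parent of $u$ is always occupied. Consider the finite set of states in (d). By detailed balance, the probability of being in a state $B$ without having left this set is at most $e^{-\beta F(B)}$, which vanishes for $B\neq\emptyset$. The probability of leaving is at most $R_0t_w\sum e^{-\beta F(B')}$, summed over the finitely many exit moves $B\to B'$. This vanishes too, because $F(B')>\Gamma$.

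If $v\in A(s)$, then $v$ lies in a full cluster $B$, which is still full at $(\phi(s-\eta),\Gamma-\eta)$ for some $\eta>0$. After time $(s-\eta)t_w$ the process dominates the chain confined to $B$ at fixed slope $\phi(s-\eta)$. By (c), $B$ is the unique ground state of that chain and is reached from every state over a barrier of at most $\Gamma-\eta$. The Cauchy--Schwarz inequality along these paths bounds the spectral gap below by a constant times $R_0e^{-\beta(\Gamma-\eta)}$ \cite{HS}. All Boltzmann probabilities are at least $e^{-O(\beta)}$. The chain therefore equilibrates in the time $\eta t_w$ and is found in $B$ with probability tending to one.

\subsection{The counting statistics}

The avalanches are the jumps of $A(s)$. Call a site \emph{released} at the value of $s$ at which it becomes loose. By the remark following (d), release times have no atoms in $(0,1]$, so disjoint subtrees are almost surely not released together.

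For $n\ge1$, let $\lambda_n(s)$ be the sum over clusters $B$ of size $n$ of the following probability: with everything outside $B$ deleted, the root is released in $(0,s]$, and no site of $B$ is released later than the root. In the whole tree, (a) shows that the first avalanche occurs at $s$ and covers exactly $B$ if and only if this event occurs at $s$ and every site of $\partial B$ is released after $s$. A first avalanche of size $n$ thus has probability $q(s)^{p_n}d\lambda_n(s)$. It leaves $p_n$ independent subtrees, each conditioned only on being pinned at $s$. The perimeter is therefore a Markov branching process.

Attach a counting field $z_n=e^{i\chi_n}$ to each avalanche of size $n$. Let $G(s)$ be the expected product of these fields, restricted to the event that the root is pinned at $s$ and $A(1)$ is finite. Conditioning on the first avalanche gives
\begin{equation}
G(s)=q(1)+\sum_{n\ge1}z_n\int_s^1G(s')^{\,p_n}\,d\lambda_n(s'). \label{FCS}
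\end{equation}
This fixes $G$ order by order in the number of avalanches. If $A(0)$ is not empty, each of its perimeter sites contributes an independent factor $G(0)/q(0)$.

The $\lambda_n$ follow from the integrals in Eq.~\eqref{size}. A cluster of size $n$ becomes full through a last avalanche of some size $k$, which starts at one of the $p_{n-k}$ perimeter sites of a full cluster. This gives the triangular system
\begin{equation}
dW_n=\sum_{k=1}^np_{n-k}W_{n-k}\,d\lambda_k,\qquad W_0=1. \label{tri}
\end{equation}
Equations \eqref{size}, \eqref{FCS} and \eqref{tri} are the quenched counterpart of the deformed Master equation of Ref.~\cite{CW}. No memory kernel is needed.

For strings they can be solved. Let $Q(x,s)=\sum_nQ_nx^n$, where $Q_n$ is the probability that $\xi_1+\dots+\xi_j$ first leaves $[0,\Gamma]$ at $j=n$, and does so downward. A string is full exactly when it is a concatenation of such descents, so $\sum_nW_nx^n=1/(1-Q)$. Since $p_n=1$, we find
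\begin{equation}
\lambda(x)\equiv\sum_n\lambda_n(1)x^n=\ln\frac{1-Q(x,0)}{1-Q(x,1)},\qquad
\frac{G(0)}{q(0)}=\exp\sum_n(z_n-1)\lambda_n(1).
\end{equation}
The normalization uses the fact that a string always stops, since some site has $\xi>\Gamma$. The numbers of avalanches of different sizes are thus independent Poisson variables. The probability of $l$ avalanches, given a total growth $L$, is
\begin{equation}
P(l\,|\,L)=\frac{[x^L]\,\lambda(x)^l/l!}{[x^L]\,e^{\lambda(x)}},
\end{equation}
where $[x^L]$ extracts a coefficient. This connects the record statistics at $\Gamma\to0$ \cite{LDW} with the convex minorant at $\Gamma\to\infty$ \cite{PUB}.

\section{The Static Instability}

From now on $b\ge2$, so that $A$ can be infinite. The letters $c$ and $C$ denote positive constants that depend only on $b$.

\subsection{Growth along a spine}

Fix a ray $v_1,v_2,\dots$ starting at the root. The \emph{side sites} of $v_i$ are its $b-1$ children off the ray. The site $v_i$ and the subtrees of its side sites make up \emph{cell} $i$, and the cells are independent. Let $E_n$ be the event that $v_1,\dots,v_n$ are all loose when $\mathbb T_{v_{n+1}}$ is deleted, and that all their side sites have finite arrested clusters. Whenever $q>0$,
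\begin{equation}
b^n\,\Prob(E_n)\le1\quad\text{for all }n. \label{spine}
\end{equation}
Indeed, let $Y$ be $n$ plus the total size of those side clusters. Suppose that $k$ successive groups of $n$ cells realize $E_n$ and that $v_{kn+1}$ is pinned. Then $v_{kn+1}\in\partial A$, and $|A|$ is the sum of the $k$ values of $Y$. Summing over the $b^{kn}$ sites at that depth gives, for $0<x<1$,
\[
q\,\bigl(b^n\E[x^Y;E_n]\bigr)^k\le\E\bigl[|\partial A|\,x^{|A|};|A|<\infty\bigr]\le\sup_jp_jx^j<\infty .
\]
Letting $k\to\infty$ and then $x\to1$ proves Eq.~\eqref{spine}.

\subsection{The critical gain}

The largest free energy that can be released at $v$ is the \emph{gain} $N_v=\sup_B[-F(B)]$, taken over clusters at $v$. It obeys
\begin{equation}
N_v=\max(0,Z_v),\qquad Z_v=\sum_uN_u-\xi_v, \label{rec}
\end{equation}
where $u$ runs over the children of $v$. At $\Gamma=\infty$ a site is loose exactly when $N_v>0$. The static threshold is
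\[
\phi_*=\inf\{\phi:N<\infty\text{ almost surely}\}.
\]
The law of large numbers along a ray gives $\phi_*\ge0$. There are at most $(eb)^n$ clusters of size $n$, so a union bound gives $\phi_*<\infty$.

Let $X_i$ be the sum of the gains of the side sites of $v_i$, minus $\xi_{v_i}$, and let $S_n=X_1+\dots+X_n$. Such a walk along a spine is familiar in parking problems \cite{GP}. For $y\ge0$ define
\[
m(y)=\E e^{-y\xi}=e^{-\phi y+y^2/2},\qquad g(y)=\E e^{yN},\qquad \kappa(y)=b\,\E e^{yX}=b\,m\,g^{b-1}.
\]
We show that at $\phi=\phi_*$ there are positive numbers $y_c$, $a$ and $g_1$ such that $\kappa(y_c)=1$ and, as $\omega\downarrow0$,
\begin{equation}
\kappa(y_c-\omega)=1+a\omega^{3/2}+o(\omega^{3/2}),\qquad g(y_c-\omega)=g(y_c)-g_1\omega+O(\omega^{3/2}). \label{sing}
\end{equation}
This is the singularity known for integer parking models \cite{ACCH,Chen,CC}. Those results do not cover Gaussian costs, so we give a direct proof in three steps.

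\emph{The minimum of $\kappa$ is at most one.} Take first $\phi>\phi_*$. Then $A(\phi,\infty)$ is almost surely finite. Otherwise, by (b) and (c), there would be arbitrarily large clusters with $F<0$, and $N$ would be infinite at every smaller slope. If $S_n>0$, some cyclic permutation of the first $n$ cells makes all the sums $X_i+\dots+X_n$ positive, and so realizes $E_n$. Equation \eqref{spine} then gives $b^n\Prob(S_n>0)\le n$. Cram\'er's theorem \cite{DZ} states that $\Prob(S_n>0)^{1/n}\to\inf_{y\ge0}\E e^{yX}$, so $\inf\kappa\le1$. Since $\kappa\ge bm$, the relevant $y$ lie in a compact subset of $(0,\infty)$. As $\phi\downarrow\phi_*$ the gain increases to its value at $\phi_*$, and Fatou's lemma yields a $y_c>0$ with $\kappa(y_c)\le1$ there.

\emph{The minimum is exactly one.} Suppose that $\kappa(y)<1$ at $\phi_*$. Iterate Eq.~\eqref{rec} at slope $\phi_*-\epsilon$, starting from the gains at $\phi_*$. The excess $D_j$ of the exponential moment of the $j$th iterate over $g(y)$ satisfies
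\[
D_{j+1}\le m\,[e^{\epsilon y}(g+D_j)^b-g^b],\qquad D_0=0 .
\]
At $\epsilon=0$ the right side has slope $\kappa(y)<1$ at the origin, so $D_j$ stays bounded for small $\epsilon$. The $j$th iterate bounds the gain of every cluster with at most $j$ generations. Thus $N$ is finite at $\phi_*-\epsilon$, a contradiction.

\emph{The singularity has order $3/2$.} Equation \eqref{rec} gives $g=mg^b+r$, where $r(y)=\E[1-e^{yZ};Z<0]$ is positive and analytic for all $y>0$. In particular $\kappa<b$ at every $y>0$ where $g$ is finite. In terms of $\rho=\kappa^{1/(b-1)}$,
\begin{equation}
1-\frac1b-\rho+\frac{\rho^b}{b}=D(y),\qquad D\equiv1-\frac1b-(bm)^{1/(b-1)}r. \label{kernel}
\end{equation}
The left side has a double zero at $\rho=1$, and $D$ is analytic. Since $(\ln\rho)''\ge1/(b-1)$ and $\rho$ is minimal at $y_c$, we have $c\omega^2\le\rho(y_c-\omega)-1\le C\omega$. Just below $y_c$, $\rho-1$ is an analytic function of $\sqrt D$ with nonzero derivative. The zero of $D$ at $y_c$ therefore has order $2$, $3$ or $4$.

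If the order were even, $g$ would continue analytically through $y_c$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence \cite{Widder}. That abscissa $y_1$ would then exceed $y_c$. The bounds $bm\le\kappa<b$ make both $y_1$ and $\rho(y_1)$ finite, and strict convexity gives $\rho(y_1)>1$. The implicit function theorem applied to Eq.~\eqref{kernel} now continues $g$ through $y_1$, contradicting Landau's theorem. The order is therefore $3$, which gives Eq.~\eqref{sing} with $g_1=\E[Ne^{y_cN}]$.

Because $bm(y_c)<1$, we have $\phi_*>\sqrt{2\ln b}$. Branching clusters become unstable while the mean slope is still uphill.

\subsection{The mean size at threshold}

Henceforth $\xi$, $N$, $Z$, $X$, $m$, $g$ and $\kappa$ refer to $\phi_*$, and $A^*_v=A_v(\phi_*,\infty)$. For $0<\omega\le y_c/2$ define
\begin{equation}
w(x)=e^{y_cx}\bigl[1-e^{-\omega(x+C_0)}\bigr],
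\end{equation}
which is positive and increasing for $x\ge0$. The constant $C_0$ can be chosen, independently of $\omega$, so that
\begin{equation}
\E[w(x-\xi);\,x-\xi\le0]\ge0\quad\text{for all }x\ge0. \label{under}
\end{equation}
To see this, let $\zeta$ be $\xi-x$ conditioned on being positive. The Gaussian is log-concave, so $\zeta$ is stochastically largest at $x=0$, and $\E e^{-y_c\zeta}\ge c$. Also $e^{-(y_c-\omega)\zeta}-e^{-y_c\zeta}\le C\omega$. Hence $\E e^{-(y_c-\omega)\zeta}\le e^{C_0\omega}\E e^{-y_c\zeta}$, which is Eq.~\eqref{under}.

Let $X'$ be $-\xi$ plus any independent nonnegative variable, and put $\hat\kappa(y)=b\E e^{yX'}$. Equation \eqref{under} implies, for $x\ge0$,
\begin{equation}
b\,\E[w(x+X');\,x+X'>0]\le e^{y_cx}\bigl[\hat\kappa(y_c)-e^{-\omega(x+C_0)}\hat\kappa(y_c-\omega)\bigr]. \label{drift}
\end{equation}
For $X'=X$ and $\omega=y_c/2$, the right side is at most $w(x)-c$. The nonnegative numbers $b^n\E[w(N_{v_1});v_{n+1}\in A^*]$ thus decrease from $n$ to $n+1$ by at least $c\,b^n\Prob(v_{n+1}\in A^*)$. Summing over $n$ gives
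\begin{equation}
\E|A^*|\le g(y_c)/c<\infty .
\end{equation}
The mean size is bounded for all $\phi\ge\phi_*$, uniformly in $\Gamma$.

\section{The Finite-Time Behavior: The Creep Law}

A sample yields at the slope $\phi_y(\Gamma)=\sup\{\phi:A(\phi,\Gamma)\text{ is infinite}\}$. Our main result, with units restored, is the following. \emph{For every $b\ge2$ there are positive constants $c$ and $C$ such that}
\begin{equation}
\boxed{\;c\,\frac{\delta f^3}{\Gamma^2}\;\le\;\phi_*-\phi_y(\Gamma)\;\le\;C\,\frac{\delta f^3}{\Gamma^2}\;} \label{creep}
\end{equation}
\emph{The left inequality holds almost surely for all large $\Gamma$. The right one holds with probability tending to one as $\Gamma\to\infty$.}

The exponent can be anticipated from Eq.~\eqref{sing}. The relevant spine walk is $3/2$-stable, so it crosses an energy window $\Gamma$ in $\Gamma^{3/2}$ steps. The side clusters met on the way contain about $\Gamma^2$ sites, and an extra drive $\epsilon$ matters when $\epsilon\Gamma^2\sim1$. We now prove the two inequalities.

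\subsection{Arrest at small excess drive}

Set $K=2\Gamma$, $\omega=1/K$ and $\epsilon=\eta^2\omega^2$, with $\eta$ a small constant. We show that $A(\phi_*-\epsilon,\Gamma)$ has finite mean size. Write $\xi'=\xi-\epsilon$, and let $N^K$ be the smallest solution of the capped recursion
\[
N^K_v=\min\Bigl\{K,\max\Bigl(0,\sum_uN^K_u-\xi'_v\Bigr)\Bigr\}.
\]

\emph{Every loose site has $N^K_v>0$.} We prove more: if a path at $v$ stays at or below $h$ and ends at or below $-d<0$, with $h+d\le K$, then $N^K_v\ge d$. We use induction on the number of generations that the path visits. Discard the part before its last visit to the empty set, so that $v$ stays occupied after the first step. If $-\xi'_v\ge d$ we are done.

Otherwise, let $\gamma_u\ge0$ be the largest gain attained so far in the subtree of the child $u$. Stop at the first step at which $\sum_u\gamma_u-\xi'_v\ge d$. Choose $d_u$ between the values of $\gamma_u$ before and after this step so that $\sum_ud_u-\xi'_v=d$. Before this step the energy in $\mathbb T_u$ is at most
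\[
h-\xi'_v+\sum_{u'\ne u}d_{u'}=h+d-d_u,
\]
and the step itself is downhill. The induction hypothesis gives $N^K_u\ge d_u$, and hence $N^K_v\ge d$.

\emph{The capped gain barely exceeds the critical gain.} Define $M^{(0)}=N$ and
\[
M_v^{(j+1)}=\max\{N_v,\min(K,Z_v^{(j)})\},\qquad Z_v^{(j)}=\sum_uM_u^{(j)}-\xi'_v .
\]
This sequence increases to a limit $M\ge N^K$. Put
\[
\mu_j(x)=\Prob(N\le x<M^{(j)}),\qquad \nu_j(x)=\Prob(Z\le x<Z^{(j)}),\qquad \Delta_j(y)=\int e^{yx}\mu_j(x)\,dx,
\]
and abbreviate $\Delta_j=\Delta_j(y_c)$. Then $\mu_j\le\mu_{j+1}=\nu_j\mathbf 1_{[0,K)}$. As long as $\Delta_j\le1$, we have uniformly for $y_c/2\le y\le y_c$
\begin{equation}
\int e^{yx}\nu_j\,dx=\frac my\Bigl[e^{\epsilon y}\bigl(g+y\Delta_j(y)\bigr)^b-g^b\Bigr]
=\kappa(y)\Delta_j(y)+\epsilon\,mg^b+O\bigl((\epsilon+\Delta_j)^2\bigr). \label{lin}
\end{equation}
The measure $\nu_j\,dx$ is a positive mixture of the laws of $x-\xi$ with $x\ge0$. Equation \eqref{under} therefore gives $\int w\mu_j\le\int w\nu_j$. When we insert Eq.~\eqref{lin}, the terms linear in $\Delta_j(y_c)$ cancel because $\kappa(y_c)=1$. What remains is
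\[
e^{-\omega C_0}\,[\kappa(y_c-\omega)-1]\,\Delta_j(y_c-\omega)\le C\epsilon\omega+C(\epsilon+\Delta_j)^2 .
\]
Since $\mu_j$ is supported on $[0,1/\omega)$, we have $\Delta_j(y_c-\omega)\ge\Delta_j/e$. Put $x_j=\Delta_j/\omega^{3/2}$. The last inequality, and Eq.~\eqref{lin} at $y_c$, give
\[
x_j\le C_1(\eta^2+x_j^2),\qquad x_{j+1}-x_j\le C_1(\eta^2+x_j^2).
\]
Take $\eta<1/(5C_1)$. The first inequality excludes $x_j\in[\eta,2\eta]$, and the second prevents a jump across that interval. Since $x_0=0$, we conclude that $\Delta_j<\eta\omega^{3/2}$ for all $j$.

\emph{The cluster dies out.} Let $X'$ be the sum of $M$ over the side sites of $v_1$, minus $\xi'_{v_1}$. We have just shown that $\hat\kappa(y_c)\le1+C\eta\omega^{3/2}$, and clearly $\hat\kappa\ge\kappa$. For small $\eta$ and $0\le x\le K$, Eq.~\eqref{sing} bounds the right side of Eq.~\eqref{drift} by $(1-c\omega^{3/2})w(x)$. If $N^K_{v_1}>0$, then $N^K_{v_1}\le N^K_{v_2}+X'$. By induction,
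\[
b^n\,\E\bigl[w(N^K_{v_1});\,N^K_{v_i}>0\text{ for all }i\le n+1\bigr]\le(1-c\omega^{3/2})^nw(K).
\]
The left side is at least $w(0)$ times the mean number of sites of $A(\phi_*-\epsilon,\Gamma)$ at depth $n$. The sum over $n$ converges, which proves the left inequality in Eq.~\eqref{creep}.

\subsection{Barriers and sizes of critical clusters}

For the opposite inequality we build a runaway out of critical clusters, so we need their barriers and sizes. Let $\tP$ be the tilted law in which a subtree has weight $e^{y_cN}/g(y_c)$ and a spine site has weight $e^{-y_c\xi}/m(y_c)$. A cell then has weight $be^{y_cX}$. Let $\psi(x)=e^{-x}-1+x\ge c\min(|x|,x^2)$. Equation \eqref{sing} says that, for large $K$,
\begin{equation}
\tE X=0,\qquad \tE\psi(X/K)+\tE\psi(N/K)\le CK^{-3/2}. \label{mom}
\end{equation}
In particular $\tP(N>K)\le CK^{-3/2}$.

\emph{Barriers.} For a cluster $B\subset A^*_v$, Eq.~\eqref{rec} telescopes to $F(B)=\sum_{u\in\partial B}N_u-N_v$. Build $A^*_v$ from the empty set one site at a time, record the largest value of $\sum_{u\in\partial B}N_u$, and let $H_v$ be its minimum over all orders. Then $H_v$ is finite and bounds the barrier to building $A^*_v$. We claim that
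\begin{equation}
\pi(h)\equiv\tP(H>h)\le Ch^{-3/2}. \label{tail}
\end{equation}

We build the hardest subtree last, an ordering idea familiar from register allocation \cite{SU}. Suppose that $N_v\le K$ and $\sum_uN_u\le K$, that every child has $H_u\le h+K$, and that at most one has $H_u>h$. Completing the other children first gives $H_v\le h+K$, since a completed subtree contributes nothing to the perimeter sum.

Let $I_u$ and $J_u$ indicate the events $H_u>h$ and $H_u>h+K$, and let $I'_u$ indicate that some sibling of $u$ has $H>h$. Let $\chi(x)=\chi_0(x/K)$, where $\chi_0$ is a fixed smooth function that decreases from $1$ on $(-\infty,1/4]$ to $0$ on $[1/2,\infty)$. When $J_v=1$ we have $N_v=Z_v$, so
\[
e^{y_cN_v}\chi(N_v)J_v\le e^{y_cZ_v}\chi(Z_v)\Bigl[\sum_uJ_u(1-I'_u)+\sum_{u<u'}I_uI_{u'}+\mathbf 1\Bigl\{\sum_uN_u>K\Bigr\}\Bigr].
\]
Take expectations and divide by $g(y_c)$. The right side becomes $1/b$ times an average over independently tilted children and $\xi_v$. By Markov's inequality its last term is at most $Ce^{-y_cK/2}$. Write $\pi=\pi(h)$, $\pi'=\pi(h+K)$ and $\alpha=K^{-3/2}$, and single out the first child, so that $Z_v=N_1+X$. Then
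\[
\tE[J\chi(N)]\le\tE[J_1\chi(N_1+X)]-\tE[J_1I_1'\chi(Z_v)]+\tfrac12(b-1)\pi^2+Ce^{-y_cK/2}.
\]
Taylor's formula and Eq.~\eqref{mom} give $|\tE\chi(x+X)-\chi(x)|\le C\alpha$ for all $x$. The first term on the right therefore exceeds the left side by at most $C\alpha\pi'$. Also, $\chi(Z_v)=1$ if all $N_u\le K/(8b)$ and $\xi_v\ge-K/8$. When $\pi$ is small and $\pi'\ge C_2\alpha$ with $C_2$ large, we obtain
\[
(\pi'-C\alpha)\bigl[(b-1)\pi-C\pi^2-C\alpha\bigr](1-C\alpha)\le\tfrac12(b-1)\pi^2+C\alpha\pi'+Ce^{-y_cK/2}.
\]
For large $K$ the left side is at least $0.9(b-1)\pi\pi'$, and the last two terms total at most $0.1(b-1)\pi\pi'$. Hence, for all large $h$ and $K$,
\[
\pi(h+K)\le\max\bigl\{\tfrac58\pi(h),\,C_2K^{-3/2}\bigr\}.
\]
Iterate with $K_j=K_0(8/5)^{2j/3}$ and $h_{j+1}=h_j+K_j$. Then $\pi(h_j)\le C(5/8)^j$ and $h_j\le C(8/5)^{2j/3}$, which proves Eq.~\eqref{tail}.

\emph{Sizes.} We next show that, for small $\omega$,
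\begin{equation}
c\,\omega^{3/2}\le\tE\bigl[1-e^{-\omega^2|A^*|}\bigr]\le C\omega. \label{vol}
\end{equation}
Put $z=e^{-\omega^2}$, $\delta(y)=\E[e^{yN}(1-z^{|A^*|})]$ and $\delta=\delta(y_c)$. Then $\delta(y)$ is the contribution of $Z_v>0$ to
\[
\delta_Z(y)=\E\bigl[e^{yZ_v}\bigl(1-z^{1+\sum_u|A^*_u|}\bigr)\bigr]=m\bigl[g^b-z\bigl(g-\delta(y)\bigr)^b\bigr].
\]
Using $(1-x)^b\ge1-bx+(b-1)x^2$ on $[0,1]$, we find $\delta\le\delta_Z(y_c)\le\delta-c\delta^2+C\omega^2$. This is the upper bound.

For $Z_v\le0$ we have $e^{y_cZ_v}\le e^{(y_c-\omega)Z_v}$, so $\delta-\delta(y_c-\omega)\ge\delta_Z(y_c)-\delta_Z(y_c-\omega)$. Expanding the two terms on the right,
\begin{align*}
\delta_Z(y_c)&\ge(1-z)\bigl[(mg^b)(y_c)-C\delta\bigr]+\delta-C\delta^2,\\
\delta_Z(y_c-\omega)&\le(1-z)(mg^b)(y_c-\omega)+\kappa(y_c-\omega)\,\delta(y_c-\omega).
\end{align*}
By Eq.~\eqref{sing}, $mg^b=\kappa g/b$ is larger at $y_c$ than at $y_c-\omega$ by at least $c\omega$. Since $\delta(y_c-\omega)\le\delta$, it follows that $c\omega^3\le C(\delta^2+\omega^{3/2}\delta)$. This is the lower bound.

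\subsection{Runaway at large excess drive}

Take a large energy $\ell$ and group the cells into blocks of $n=\lceil\ell^{3/2}\rceil$. By Eq.~\eqref{sing}, $\tE e^{-sS_n/\ell}\to e^{as^{3/2}}$ for $s\ge0$. Convergence of moment generating functions on an interval implies convergence in law \cite{MRS}. Thus $S_n/\ell$ tends to a $3/2$-stable variable, whose density is positive on the whole line. For large $\ell$, each of the events $\ell<S_n<2\ell$ and $-2\ell<S_n<-\ell$ has tilted probability at least some constant $2p>0$.

Let $V$ be the total size of the critical clusters at the side sites of a block. Call the block \emph{good} if
\begin{enumerate}
\item[(i)] $|S_j|\le L\ell$ and $|\xi_{v_j}|\le\ell$ for all $j\le n$;
\item[(ii)] $H_u\le L\ell$ at every side site;
\item[(iii)] $\ell^2/L\le V\le L\ell^3$.
\end{enumerate}
Here $L$ is a constant. The submartingale $\psi(S_j/\ell)$ has final mean $\kappa(y_c-1/\ell)^n-1\le C$, so by Doob's inequality (i) fails with tilted probability at most $C/L+o(1)$. By Eq.~\eqref{tail}, (ii) fails with probability at most $CL^{-3/2}$. By Eq.~\eqref{vol},
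\[
\tP(V<\ell^2/L)\le e\,\tE e^{-LV/\ell^2}\le e^{1-cL^{3/4}},\qquad
\tP(V>L\ell^3)\le2\,\tE\bigl[1-e^{-V/(L\ell^3)}\bigr]\le CL^{-1/2}.
\]
Fix $L$ so that, for large $\ell$, a block is good with probability at least $1-p$. Define $\Lambda$ by $pe^{y_c\Lambda}=4$, and set
\[
\epsilon=L\Lambda/\ell^2,\qquad\Gamma_0=(3L+9)\ell .
\]
Let $\theta$ be the probability that $A(\phi_*-\epsilon,\Gamma_0)$ is infinite. We first show that $\theta\ge c\ell^{-3}$, by constructing an event that would otherwise violate Eq.~\eqref{spine}.

At slope $\phi_*-\epsilon$ the critical side clusters of a good block release an extra energy $\epsilon V\ge\Lambda$. Credit exactly $\Lambda$ to the block, giving each cell a nonnegative share no larger than its own extra release. Let $\hat S_j$ be $S_j$ plus the credits of the first $j$ cells. We require $k$ successive blocks to be good, and we steer them as follows. The increment of $S$ over a block must lie in $(\ell,2\ell)$ if $\hat S\le0$ at its start, and in $(-2\ell,-\ell)$ otherwise. These requirements have tilted probability at least $p^k$. For $\ell\ge\Lambda$ they imply
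\begin{equation}
|S_{kn}+k\Lambda|\le3\ell,\qquad|\hat S_j|\le(L+4)\ell\quad(j\le kn). \label{steer}
\end{equation}

We also require that $\xi_{v_{kn+1}}<-(2L+8)\ell$ and that the side sites of $v_{kn+1}$ are pinned. This has positive probability independent of $k$. Starting at any $v_i$ with $i\le kn$, add the spine site, build its critical side clusters one after another, and move to the next cell. By Eq.~\eqref{steer} the energy between cells is at most $(2L+8)\ell$. Within a cell it rises by at most $(L+1)\ell$. It is negative once $v_{kn+1}$ is added. All of $v_1,\dots,v_{kn+1}$ are therefore loose at $(\phi_*-\epsilon,\Gamma_0)$.

To realize $E_{kn+1}$, the arrested clusters at the side sites must also be finite at these parameters. The requirements on the blocks involve only the spine, the critical side clusters and the disorder within them. Given these, by Eq.~\eqref{factor}, the perimeter subtrees are independent and conditioned only on $N=0$. The tilt does not affect this conditional law. There are at most $2bL\ell^3$ such subtrees per block, and each has an infinite arrested cluster with probability at most $\theta/\Prob(N=0)$.

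Suppose that $\theta\le\Prob(N=0)/(4bL\ell^3)$. Then all the side clusters of a block are finite with conditional probability at least $1/2$. Undoing the tilt of the $kn$ cells with the help of Eq.~\eqref{steer}, we get
\[
b^{kn+1}\Prob(E_{kn+1})\ge c_\ell\,e^{y_c(k\Lambda-3\ell)}(p/2)^k=c_\ell\,e^{-3y_c\ell}\,2^k ,
\]
with $c_\ell>0$ independent of $k$. This contradicts Eq.~\eqref{spine} for large $k$. Hence $\theta\ge c\ell^{-3}$.

It remains to pass to a typical sample. The sites at depth $\lceil\sqrt\ell\,\rceil$ have independent subtrees, and their number is much larger than $\ell^3$. With probability tending to one, one of them has an infinite arrested cluster. Let $u$ be the first such site in a fixed order. The costs of its ancestors are independent of this choice, so their absolute values sum to less than $\ell$ with probability tending to one.

By (b) and (c), $A_u$ contains arbitrarily large clusters $B$ of negative energy that can be built without exceeding $\Gamma_0$. At slope $\phi_*-2\epsilon$ their energies are below $-\epsilon|B|$, which tends to $-\infty$. Every ancestor of $u$ is then loose at $(\phi_*-2\epsilon,\Gamma_0+\ell)$, and the arrested cluster of the root is infinite. Choosing $\ell=\Gamma/(3L+10)$ proves the right inequality in Eq.~\eqref{creep}.

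\section{Discussion}

Our results concern the Arrhenius limit, Eq.~\eqref{limit}, which is taken before $\Gamma$ becomes large. They apply most directly when the site disorder is large compared with $T$, and we have not proved the creep law at fixed temperature. The tree neglects loops and the elastic coupling between branches. We have not treated the shaking protocol or the effective temperatures of Ref.~\cite{CW}. Whether $\Gamma^2(\phi_*-\phi_y)$ tends to a constant remains open.

Within this model, Eq.~\eqref{creep} can be read in two ways. Suppose that $\phi$ decreases smoothly with the stress $\sigma$ and reaches $\phi_*$ with nonzero derivative at $\sigma_*$, as it does for the quadratic law of Ref.~\cite{WW} when $\sigma_*>0$. The yield stress $\sigma_y$ under a ramp and the time $t_y$ to runaway at fixed stress then obey
\begin{equation}
\sigma_y-\sigma_*\asymp\frac1{[T\ln(R_0t_w)]^2},\qquad T\ln(R_0t_y)\asymp(\sigma-\sigma_*)^{-1/2},
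\end{equation}
where $\asymp$ means equality up to bounded factors. The inverse square resembles the Brunet--Derrida shift of a front with a cutoff \cite{BD}, which comes from diffusion along a single line of descent. Here the line of descent performs a $3/2$-stable flight, and the square comes from the mass of its side branches.

We have thus obtained the avalanche statistics without annealing the disorder or restricting the clusters to strings. Each arrest leaves independent pinned subtrees behind it, which closes the equations for all sizes and counts at any barrier height. Branching adds an instability that is not announced by a diverging mean size, and slow loading approaches it as the inverse square of the logarithm of the loading time.

\end{document}
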